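# Non locality and causal evolution in non relativistic QED with mobile charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal propagation is studied for Schrödinger electrons that interact through Coulomb forces and the quantized Maxwell field. The coupling is arbitrary, and no dipole approximation or truncation of atomic levels is made. A local operation is applied to a state whose electrons avoid a given region of space. Its effect on any bounded observable outside the light cone is bounded by two terms. The first is the amplitude with which the operation produces energies exceeding the ground state energy by more than $mv^2/2$, for any chosen $v<c$. For bound atoms the second decreases exponentially with the distance from the cone. The threshold $mc^2/2$ cannot be raised for this class of Hamiltonians. This gives a non perturbative answer to Fermi's two-atom problem in which the emitting atom may even be ionized.

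## 1. Introduction

Fermi asked whether an atom can respond to the excitation of a distant atom before light has had time to arrive [1]. Positivity of the energy prevents the excitation probability of the receiver from being strictly zero in that interval [2]. Causality demands something weaker: local expectation values at the receiver must not depend on what was done at the source. Buchholz and Yngvason derived this from the axioms of local relativistic field theory [3]. Buscemi and Compagno verified it to all orders for a scalar field driven by a classical source [4]. In their solution the field is shifted by its retarded classical value, so every "good" local operator keeps its vacuum expectation value outside the light cone. The subject is reviewed in [5].

Quantum sources have been treated in the dipole approximation [6, 7]. Non perturbative proofs are available for two-level systems at fixed points of a transmission line [8] and for two-level detectors coupled to a scalar field at single instants [9]. For Dirac matter there is a formal argument based on the field equations [10], and there are rigorous results for Dirac particles coupled to a cut-off scalar field [11, 12]. In all these models the source either couples to the field at an assigned place or obeys a relativistic wave equation.

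The Hamiltonian actually used for atoms has neither property. Its electrons have unbounded velocities, their wavefunctions spread instantaneously, and they repel each other through an instantaneous potential. Propagation estimates are known for the electrons [13] and the photons [14] of this model, and for particles without radiation [15, 16]. These do not bound the signal that one atom can send to another through the field. To our knowledge no such bound has been proved for this Hamiltonian.

Our aim is to supply one, and so to extend the result of [4] to fully dynamical charges. Let a unitary operation $V$ act near one of two bound atoms. Let $Q$ be an observable located, at time $t$, at distance $d$ outside the light cone of the operation. We shall find

$$|\langle Q\rangle_{\text{with }V}-\langle Q\rangle_{\text{without }V}|\le \|Q\|\left[4\varepsilon+C(2+t/d)^{p}e^{-\beta d}\right],$$

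where $\varepsilon$ is the amplitude of excitation energies above $mv^2/2$, with $v<c$. The same argument covers a light front that passes through any number of atoms.

Three established tools enter. They are the representation of functions of a Hamiltonian through an auxiliary wave equation [17, 18], gauge transformations of Power–Zienau–Woolley type [19], and the Segal–Glimm–Jaffe principle that local interactions preserve the light cone of the free field [20]. The new step is to combine them by means of walls that follow the light front. Causality itself then keeps the electrons of the receiver away from those walls.

Section 2 treats the electron amplitudes. Section 3 shows that confined charges are exactly causal. In Sec. 4 the confinement is removed and the Fermi problem is solved, and Sec. 5 discusses the results. Three calculations are given in the appendices.

## 2. Electron amplitude evolution

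We take $\hbar=c=m=1$, where $m$ is the electron mass. Let $\mathcal F$ be the photon Fock space, $H_f$ the free field energy and $\Pi$ the transverse projector. The Coulomb gauge fields, smeared with real test functions, satisfy

$$[A(g),E^\perp(f)]=-i\langle g,\Pi f\rangle,\quad i[H_f,A(g)]=-E^\perp(g),\quad i[H_f,E^\perp(f)]=A(\operatorname{curl}\operatorname{curl}f),\tag{1}$$

and $B(f)=A(\operatorname{curl}f)$. The form factor $\rho$ is real, smooth and radial, has integral one, and vanishes for $|y|\ge\delta$. We write $\rho_x(y)=\rho(y-x)$.

With $\mathfrak h=L^2(\mathbb R^3;\mathbb C^2)$, the Hamiltonian of $N$ electrons acts on $\mathcal H=\wedge^N\mathfrak h\otimes\mathcal F$ and is

$$H=\sum_{j}\Big[\tfrac12\big(p_j-eA(\rho_{x_j})\big)^2-\tfrac e2\,\sigma_j\!\cdot\! B(\rho_{x_j})+W(x_j)\Big]+\sum_{i<j}\frac{e^2}{4\pi|x_i-x_j|}+H_f-E_0 .\tag{2}$$

Here $W$ is any real potential that is infinitesimally form bounded with respect to $-\Delta$, such as the Coulomb potential of fixed nuclei. The constant $E_0$ is chosen so that the spectrum of $H$ starts at zero.

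Smeared fields are bounded relative to $H_f^{1/2}$. For every $e$, the form $h$ of (2) is therefore closed on the domain $\mathcal Q$ of vectors with finite $\|\nabla u\|$ and $\|H_f^{1/2}u\|$ (see [21]).

All sets of configurations in $\mathbb R^{3N}$ will be permutation symmetric. We write $1_X$ for the projector on $X$ and $X^L$ for its closed $L$-neighbourhood. For open $\Omega$, let $H_\Omega\ge0$ be the Dirichlet Hamiltonian on $1_\Omega\mathcal H$. Its form is the closure of $h$ on vectors with compact support in $\Omega$.

Although $e^{-itH}$ spreads amplitudes instantaneously, the operator $\cos\sigma\Lambda$, with $\Lambda=\sqrt{2H}$, does not. We recall the argument (compare [18]) to show that it is insensitive to the coupling.

Let $u=1_Xu$ with $X$ closed, and put $\chi=\exp[\lambda\min(\operatorname{dist}(\cdot,X),D)]$. For $\phi\in\mathcal Q$,

$$\operatorname{Re}h(\chi^2\phi,\phi)=h(\chi\phi,\chi\phi)-\tfrac12\big\||\nabla\chi|\phi\big\|^2\ge-\tfrac12\lambda^2\|\chi\phi\|^2 .$$

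Taking $\phi=(\Lambda^2+z^2)^{-1}u$ with $z>\lambda>0$ gives $\|\chi\phi\|\le\|u\|/(z^2-\lambda^2)$.

Now let $u'$ be supported at distance at least $D$ from $X$, and put $c(\sigma)=\langle u',\cos(\sigma\Lambda)u\rangle$. The Laplace transform of $c$ is $z\langle u',\phi\rangle$. Choosing $\lambda=z-1$ shows that it is $O(e^{-Dz})$ as $z\to+\infty$.

Hence $\int_0^De^{z(D-\sigma)}c(\sigma)\,d\sigma$ is an entire function of exponential type, bounded in the left half plane and on the positive axis. By the Phragmén–Lindelöf and Liouville theorems it is constant. It tends to zero at $-\infty$, so $c=0$ on $[0,D]$. With $\Lambda_\Omega=\sqrt{2H_\Omega}$ we obtain

$$\operatorname{supp}\cos(\sigma\Lambda)u\subset X^{|\sigma|},\qquad \cos(\sigma\Lambda)u=\cos(\sigma\Lambda_\Omega)u\quad\text{for }|\sigma|<\operatorname{dist}(X,\Omega^c).\tag{3}$$

For $u\in\mathcal Q$, the second statement holds because both sides are finite energy solutions of the same Dirichlet wave equation with the same data. It extends to all $u$ by approximating with vectors of $\mathcal Q$ supported arbitrarily near $X$.

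To return to the physical evolution, fix $0<v<w$. For each $L>0$, Appendix A constructs an energy filter $G:\mathbb R\to[0,1]$ with

$$1-G(E)\le Ce^{-\gamma L}\ \ (0\le E\le v^2/2),\qquad G(E)\le Ce^{-\gamma L}\ \ (E\ge w^2/2),\tag{4}$$

$$G(E)=\int\check G(s)e^{-isE}ds,\qquad\int|\check G|\le C,\qquad\int_{|s|>L}|\check G|\le Ce^{-\gamma L}.\tag{5}$$

Moreover, for $L\ge1$ and $|T|\le L/w$, the even function $F(\lambda)=e^{-iT\lambda^2/2}G(\lambda^2/2)$ satisfies

$$\int_{|\sigma|\ge L}|\hat F(\sigma)|\,d\sigma\le Ce^{-\gamma L}.\tag{6}$$

The constants $C,\gamma>0$ depend only on $v$ and $w$.

Insert (3) and (6) in $F(\Lambda)=(2\pi)^{-1}\int\hat F(\sigma)\cos(\sigma\Lambda)\,d\sigma$. For $\operatorname{dist}(X,\Omega^c)\ge L$ and $|T|\le L/w$ this gives

$$\big\|\big[e^{-iTH}G(H)-e^{-iTH_\Omega}G(H_\Omega)\big]1_X\big\|+\big\|(1-1_{X^L})e^{-iTH}G(H)1_X\big\|\le Ce^{-\gamma L}.\tag{7}$$

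For $L<1$ the inequality is trivial once $C$ is enlarged.

Next take $\|u\|\le1$ and put $q=\|(1-1_X)u\|+\|1(H>v^2/2)u\|$. Up to errors $C(q+e^{-\gamma L})$, equation (4) and equation (7) at $T=0$ give

$$u\simeq G(H)1_Xu\simeq G(H_\Omega)1_Xu\simeq1_\Omega u .$$

Using (7) once more we find

$$\big\|e^{-iTH}u-e^{-iTH_\Omega}1_\Omega u\big\|+\big\|(1-1_{X^L})e^{-iTH}u\big\|\le C\,(q+e^{-\gamma L}).\tag{8}$$

Thus a state of low energy does not feel a wall that it could not reach at speed $w$. The constants do not involve $N$, $e$, $\rho$ or $W$.

## 3. The QED model with confined sources

The Coulomb term of (2) acts across any distance. We therefore pass to a gauge in which the Hamiltonian is local in the radial coordinate.

Let $\nu$ be a probability measure on real antisymmetric $3\times3$ matrices $\Gamma$ of norm at most $\pi$, such that $e^\Gamma$ is uniformly distributed on the rotation group. Define

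$$P_x(y)=-\int d\nu(\Gamma)\int_0^1ds\;\Gamma y\;\rho_x(e^{s\Gamma}y).$$

This field is smooth in $x$ and $y$ and is supported in the shell $\big||y|-|x|\big|\le\delta$. Since $\operatorname{div}[\Gamma y\,\rho_x(e^{s\Gamma}y)]=\partial_s\rho_x(e^{s\Gamma}y)$, its divergence is $\rho_x-\bar\rho_x$, where $\bar\rho_x$ is the spherical average of $\rho_x$.

Let $D_x$ be the sum of $P_x$ and the Coulomb field of $\bar\rho_x$. Then $\Pi D_x=\Pi P_x$, $\operatorname{div}D_x=\rho_x$, and

$$D_x(y)=0\ \ \text{for }|y|\le|x|-\delta,\qquad D_x(y)=\frac{y}{4\pi|y|^3}\ \ \text{for }|y|\ge|x|+\delta .\tag{9}$$

The fields $J_{\alpha,x}=\rho_x\mathbf e_\alpha+\partial D_x/\partial x^\alpha$ are therefore divergence free and supported in the same shell as $P_x$.

We conjugate all operators with $\exp[ie\sum_jA(P_{x_j})]$. Positions, spins and $B$ are unchanged. By (1), and because $A$ vanishes on gradients, the kinetic momenta and the total electric field of the smeared charges become

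$$\pi_{j\alpha}=p_{j\alpha}-eA(J_{\alpha,x_j}),\qquad E(f)=E^\perp(f)+e\sum_j\langle f,D_{x_j}\rangle .\tag{10}$$

The Hamiltonian becomes

$$H=H_f+\sum_jk_j+\sum_{i<j}\mathcal U(x_i,x_j)-E_0,\tag{11}$$

with

$$k_j=\tfrac12\pi_j^2-\tfrac e2\sigma_j\!\cdot\!B(\rho_{x_j})+eE^\perp(P_{x_j})+\tfrac{e^2}2\|\Pi P_{x_j}\|^2+W(x_j),$$

$$\mathcal U(x,x')=e^2\langle\Pi P_x,\Pi P_{x'}\rangle+\frac{e^2}{4\pi|x-x'|}.$$

For $|x-x'|\ge2\delta$, Newton's theorem identifies the last term with $e^2$ times the scalar product of the longitudinal parts of $D_x$ and $D_{x'}$. Then $\mathcal U=e^2\langle D_x,D_{x'}\rangle$, and (9) gives

$$\mathcal U(x,x')=e^2\Big\langle\frac{y}{4\pi|y|^3},D_{x'}\Big\rangle\qquad\text{for }|x'|\ge|x|+2\delta .\tag{12}$$

This expression does not depend on $x$. An outer electron is sensitive to the number of inner electrons but not to their positions.

We can now say which operators are local. Consider the Weyl operators

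$$\mathcal W(f,g)=\exp i[E^\perp(f)+A(g)],\qquad f,g\in C_c^\infty,\quad\operatorname{div}g=0 .$$

By (1), two of them commute when their supports are disjoint. Under the free evolution $\dot f=-g$ and $\dot g=\operatorname{curl}\operatorname{curl}f$. Thus $g$ solves the wave equation, and the supports spread with speed at most one.

Splitting $\mathfrak h$ at the radius $r$ gives

$$\mathcal H=\bigoplus_{n=0}^N\big(\wedge^n\mathfrak h_{<r}\otimes\mathcal F\big)\otimes\wedge^{N-n}\mathfrak h_{>r}.$$

Let $\mathfrak M(r)$ be the von Neumann algebra of operators $\bigoplus_nV_n\otimes1$ in which each $V_n$ commutes with all Weyl operators supported in $|y|>r+\delta$. These algebras increase with $r$.

The gauge invariant observables are the smeared electric and magnetic fields, the charge and spin densities, and the currents $\sum_j\{f(x_j),\pi_j\}$. By (9) and (10), the unitary groups that they generate belong to

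- $\mathfrak M(r)$, if the test functions are supported in $|y|<r-\delta$;
- the commutant $\mathfrak M(r)'$, if they are supported in $|y|>r+2\delta$.

For $E(f)$, the second statement holds because each inner electron contributes a constant to (10). The commutant also contains every bounded function of the positions of the electrons outside the radius $r$. Its elements are the "good" operators of the exterior region.

Now exclude the electrons from a shell, by taking

$$\Omega=\{\text{no }|x_j|\text{ lies in }[r,\;r+|T|+3\delta]\}.$$

By (11) and (12), the inner and outer electrons then interact only through the field, in regions separated by more than $|T|$. Appendix B draws the consequence. *For every unitary $V\in\mathfrak M(r)$ there is a unitary $V'\in\mathfrak M(r+|T|)$ such that*

$$e^{-iTH_\Omega}1_\Omega V=V'e^{-iTH_\Omega}1_\Omega .\tag{13}$$

Confined charges are therefore exactly causal, at all energies and for every coupling.

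## 4. Expectation values of "good" operators

We now remove the walls. Fix $0<v<1$ and $d\ge12\delta$. Consider $M$ shells $S_i=\{a_i<|x|<b_i\}$ with

$$0<a_1<b_1\le a_2<\dots<b_M,\qquad t_i=b_i-a_i-d>0,\qquad t=\sum_it_i .$$

For one shell this simply says $b_1=a_1+t+d$. Let $Y_i$ project on the configurations with at least one electron in $S_i$.

Let $\psi$ be a unit vector, with $\psi_s=e^{-isH}\psi$, and let $V\in\mathfrak M(a_1)$ be unitary. We assume

$$\psi=1(H\le v^2/2)\psi,\qquad\|Y_i\psi_s\|\le\zeta\quad(1\le i\le M,\ \ -d\le s\le t+d),\tag{14}$$

and we define

$$\varepsilon=\|1(H>v^2/2)V\psi\| .\tag{15}$$

The shells are assumed to remain nearly empty only in the unperturbed evolution. The electrons affected by $V$ may leave their atom.

Fix $v<v_1<w<1$ and put $\eta=\zeta+e^{-\gamma d}$. The constants $C$ and $\gamma$ may change from line to line and depend only on $v$. The sign $\simeq$ denotes equality up to $C\eta$ in norm. Equation (8) will always be used with the pair $(v_1,w)$.

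**The fast component.** Let $G$ be the filter for the pair $(v,v_1)$ with $L=\ell=d/8$. Put $u=G(H)V\psi$ and $u_s=e^{-isH}u$. By (4),

$$\|u-V\psi\|\le\varepsilon+C\eta,\qquad\|1(H>v_1^2/2)u\|\le C\eta .\tag{16}$$

Let $\Omega_*$ exclude the radii $[a_1+\ell,\,a_1+2\ell+3\delta]$. Its complement lies at distance at least $\ell$ from the configurations in which $S_1$ is empty. Since $V$ commutes with $Y_1$, we have $\|Y_1V\psi\|\le\zeta$. Equation (7) at $T=0$ and equation (5) then give

$$u\simeq G(H_{\Omega_*})1_{\Omega_*}V\psi\simeq\int_{-\ell}^{\ell}\check G(s)\,e^{-isH_{\Omega_*}}1_{\Omega_*}V\psi\,ds .\tag{17}$$

By (13) and (8), for each $|s|\le\ell$ there is a unitary $V^{(s)}\in\mathfrak M(a_1+d/4)$ with

$$e^{-isH_{\Omega_*}}1_{\Omega_*}V\psi=V^{(s)}e^{-isH_{\Omega_*}}1_{\Omega_*}\psi\simeq V^{(s)}\psi_s .\tag{18}$$

The filtered state is thus a superposition of local excitations of the unperturbed states.

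**The moving wall.** We divide $[0,t]$ into consecutive periods of lengths $t_1,\dots,t_M$, and each period into steps. Suppose that step $k$ begins at time $s_k$, a time $\tau$ after the start of period $i$. Define

$$T_k^*=\frac d8+\frac{1-w}2\min(\tau,t_i-\tau),\qquad T_k=\min(T_k^*,t_i-\tau),\qquad s_{k+1}=s_k+T_k .$$

Put $d'=d/[4(1-w)]$. In the first half of a period, each full step multiplies $d'+\tau$ by $(3-w)/2$. In the second half it multiplies $d'+t_i-\tau$ by $(1+w)/2$. The total number of steps therefore satisfies

$$K\le CM\log(2+t/d).\tag{19}$$

The radius of the front is $r_0=a_1+d/4$ initially, and $r_{k+1}=a_i+d/2+\tau+T_k$ after step $k$. Hence $r_k\le r_{k+1}-T_k$ and $r_K=b_M-d/2$. For step $k$ define

$$\Omega_k=\{\text{no }|x_j|\text{ in }[r_{k+1}-T_k,\ r_{k+1}+3\delta]\},\qquad X_k=\{\text{no }|x_j|\text{ in }(a_i+d/4+w\tau,\ b_i)\}.$$

The inner gap between these two intervals is $d/4+(1-w)\tau\ge T_k^*$. The outer gap is $d/2-3\delta+t_i-\tau-T_k$. It is also at least $T_k^*$, because $3\delta\le d/4$ and $2T_k^*\le d/4+t_i-\tau$. Equation (8) therefore applies to $X_k$, $\Omega_k$ and $T_k$, with $L_k=wT_k^*\ge wd/8$.

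Define the contractions

$$U_0=1,\qquad U_{k+1}=e^{-iT_kH_{\Omega_k}}1_{\Omega_k}U_k .$$

Iterating (13) shows that for every unitary $\tilde V\in\mathfrak M(r_0)$,

$$U_k\tilde V=\tilde V_kU_k\qquad\text{with a unitary }\tilde V_k\in\mathfrak M(r_k).\tag{20}$$

Since $1-1_{X_k}\le Y_i$, iterating (8) and using (14) gives

$$\|U_k\psi_s-\psi_{s+s_k}\|\le Ck\eta\qquad(|s|\le\ell).\tag{21}$$

**The electrons ahead of the front.** Let $Z_k$ project on the configurations with some electron in $\max(r_k,a_i+d/4)<|x|<b_i$. Then $Z_k\in\mathfrak M(r_k)'$ and $Z_k\le Y_i$. By (20),

$$\|Z_kU_kV^{(s)}\psi_s\|=\|Z_kU_k\psi_s\| .$$

Combining this with (5), (14), (17), (18) and (21), we get

$$\|Z_kU_ku\|\le C(k+1)\eta .\tag{22}$$

The region ahead of the front thus stays empty because no signal has reached it. A velocity bound alone would let the outer electrons move towards the front, and would not yield the speed of light.

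**Comparison with the true evolution.** Put

$$\mu_k=\|u_{s_k}-U_ku\|,\qquad q_k=\|(1-1_{X_k})u_{s_k}\|,\qquad q_{-1}=0 .$$

Equations (8) and (16) give

$$\mu_{k+1}\le\mu_k+C(q_k+\eta),\qquad\mu_0=0 .\tag{23}$$

If step $k$ opens a period, then $1-1_{X_k}=Z_k$.

Otherwise the preceding step was a full one, so that $L_{k-1}=wT_{k-1}$. A configuration within distance $L_{k-1}$ of $X_{k-1}$ then has no electron between the radii $a_i+d/4+w\tau$ and $b_i-L_{k-1}$. The latter radius exceeds $r_k$, by the bound on the outer gap. If this configuration also has no electron between $r_k$ and $b_i$, it belongs to $X_k$.

In both cases, (22) and the second term of (8) give

$$q_k\le\mu_k+C(k+1)\eta+Cq_{k-1}.\tag{24}$$

By induction, (23) and (24) imply $\mu_K\le C^K\eta$.

Finally consider the sequence of vectors

$$e^{-itH}V\psi,\qquad u_t,\qquad U_Ku,\qquad U_KV\psi=V_KU_K\psi,\qquad V_K\psi_t ,$$

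where $V_K$ is given by (20). By (16) and (21), the successive distances are at most $\varepsilon+C\eta$, $\mu_K$, $\varepsilon+C\eta$ and $CK\eta$. Adding them and using (19) proves the main result of the paper.

**Theorem.** *For each $0<v<1$ there are $p,\gamma>0$, depending only on $v$, with the following property. Let the shells, $d$, $t$ and $V$ be as specified at the start of this section, and assume (14). Then there is a unitary $V_t\in\mathfrak M(b_M-d/2)$ such that*

$$\big\|e^{-itH}V\psi-V_t\,e^{-itH}\psi\big\|\le\mathcal E,\qquad\mathcal E=2\varepsilon+(2+t/d)^{pM}\big(\zeta+e^{-\gamma d}\big).\tag{25}$$

*Consequently, every $Q\in\mathfrak M(b_M-d/2)'$ satisfies*

$$\big|\langle e^{-itH}V\psi,\,Q\,e^{-itH}V\psi\rangle-\langle\psi_t,Q\psi_t\rangle\big|\le2\mathcal E\|Q\| .\tag{26}$$

*This includes every bounded gauge invariant observable located outside the radius $b_M$.*

The operator $V_t$ takes the place of the retarded field shift of [4]. Up to the error $\mathcal E$, the perturbed state is a strictly localized excitation of the unperturbed one in the sense of Knight [22]. Since $Q$ may be a product of operators at different points, (26) also covers all correlations outside the cone. With several shells, the theorem says that a signal needs the light travel time, less the margin $d$, to cross each empty shell.

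**The Fermi problem.** Let the emitting atom lie inside the radius $a$, and all other nuclei outside the radius $R$. Let $\Sigma$ be the bottom of the spectrum of $H_\Omega$ for

$$\Omega=\{\text{some }|x_j|\text{ lies in }(a,R)\}.$$

It is the energy needed to place an electron between the atoms. We assume the binding condition $\Sigma>0$. Appendix C verifies it, uniformly in the separation, for two hydrogen-like atoms in a stated range of parameters.

Let $\psi=1(H\le\lambda)\psi$ with $\lambda<\min(\Sigma,v^2/2)$; a ground state is an example. Choose a filter that passes $[0,\lambda]$ and stops $[\Sigma,\infty)$, and take

$$X=\{\text{some }|x_j|\text{ in }[a+L,R-L]\}.$$

Equations (4) and (7) give, for all $s$,

$$\|1_X\psi_s\|\le\|G(H)1_X\|+Ce^{-\beta L}\le\|G(H_\Omega)\|+Ce^{-\beta L}\le Ce^{-\beta L}.$$

This is a form of the known exponential localization below the ionization threshold [23].

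For $d\ge24\delta$ and $0<t\le R-a-d$, apply the theorem to the single shell $(a+d/4,\ a+t+3d/4)$, with margin $d/2$. *For every unitary $V\in\mathfrak M(a)$ and every bounded gauge invariant observable $Q$ outside the radius $a+t+d$,*

$$\big|\langle Q\rangle_{V\psi}(t)-\langle Q\rangle_\psi(t)\big|\le\|Q\|\left[4\varepsilon+C(2+t/d)^pe^{-\beta d}\right].\tag{27}$$

The constants $C$ and $\beta$ depend only on $v$, $\lambda$ and a lower bound for $\Sigma-\lambda$. In particular, $Q$ may be any local observable of the receiving atom. The second term becomes negligible at a distance from the cone that grows only as $\log t$.

The first term is controlled by the energy supplied, since Markov's inequality gives $\varepsilon^2\le2h(V\psi,V\psi)/v^2$. For example, let the kick $V=\exp i\sum_jf(x_j)$, with $f$ smooth and supported inside the radius $a$, act on a ground state. The term of $h$ linear in $f$ vanishes, because $\psi$ minimizes $h$. Hence $\varepsilon\le\sqrt N\|\nabla f\|_\infty/v$.

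**Sharpness of the threshold.** The class (2) contains the free electron, with $N=1$, $e=0$ and $W=0$. For large $t$ take

$$\psi(x)=t^{-1}\phi(x/t^{2/3}),\qquad a_1=d=t^{3/4},\qquad M=1,$$

where $\phi$ is normalized, $\hat\phi$ is smooth with compact support, and the field is in its vacuum. For $|s|\le t+d$, the rescaled states $\psi_s$ stay in a bounded set of Schwartz space. Thus $\zeta$ decreases faster than any power of $t$.

Let $V$ multiply by $e^{iv'x^1}$ inside the radius $a_1$ and by one outside it, with $v'>1$. Up to a rapidly decreasing error, $V\psi$ is a packet of width $t^{2/3}$ moving with speed $v'$. For $Q=1(|x|>b_1)$, the left side of (26) therefore tends to one.

This shows first that the term $\varepsilon$ cannot be omitted. Moreover, for any $v>1$ we may choose $v'<v$, and then the whole right side of (26) tends to zero. The theorem is therefore false for every $v>1$.

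## 5. Conclusions

We have shown that causality of expectation values survives when the assigned source of [4] is replaced by minimally coupled Schrödinger electrons. The result holds at every coupling and for all bounded local observables, and the limiting speed is exactly that of light.

The instantaneous Coulomb force transmits no signal by itself, as (12) and (13) show. Apart from an exponentially small term, the bound on superluminal signalling has two origins. One is the tail $\zeta$ of the unperturbed electrons in the region to be crossed. The other is the amplitude $\varepsilon$ of energies at which the non relativistic kinetic energy approaches or exceeds $mc^2/2$.

The proof also applies to particles in an external potential that are coupled linearly to the scalar field of [4]. In that case no gauge transformation is needed, because the coupling $\sum_j\Phi(\rho_{x_j})$ is already local.

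We have kept an ultraviolet form factor of compact support, and we have required the unperturbed electrons to avoid the shells crossed by the front. We have not determined the best values of $p$ and $\beta$, or the best power of $\varepsilon$.

## Appendix A. The energy filter

Choose $v<v_*<v'<w$ and a function $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$. Let $\chi$ equal one near $[0,v^2/2]$ and vanish above $v_*^2/2$. Define

$$G(z)=\sqrt{\frac L{2\pi}}\int\chi(E)\,e^{-L(z-E)^2/2}\,dE .$$

The Gaussian tail bound gives (4), and $\check G(s)=\check\chi(s)e^{-s^2/2L}$ gives (5). The same tail bound gives

$$|G(z)|\le\exp\tfrac L2\big[(\operatorname{Im}z)^2-(\operatorname{Re}z-v_*^2/2)_+^2\big].$$

For $z=(\lambda\pm i\kappa)^2/2$, with $\kappa>0$ and $|T|\le L/w$, it follows that

$$|F(\lambda\pm i\kappa)|\le\exp L\Big[\frac{\kappa|\lambda|}w+\frac{\kappa^2\lambda^2}2-\frac{(\lambda^2-\kappa^2-v_*^2)_+^2}8\Big].$$

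Fix $\kappa$ sufficiently small. For $|\lambda|\le v'$, the bracket is at most $(1-\theta)\kappa$, with $\theta=(1-v'/w)/2$. For $|\lambda|\ge v'$, we have $\lambda^2-\kappa^2-v_*^2\ge c_0\lambda^2$ for some $c_0>0$, and the bracket is at most $-c_0^2\lambda^4/16$.

For $L\ge1$ we therefore have $\int|F(\lambda\pm i\kappa)|\,d\lambda\le Ce^{(1-\theta)\kappa L}$. Shifting the contour yields

$$|\hat F(\sigma)|\le Ce^{(1-\theta)\kappa L-\kappa|\sigma|},$$

and integration over $|\sigma|\ge L$ proves (6).

## Appendix B. Evolution across an empty shell

Put $R=r+|T|+3\delta$. We first confine the electrons also to $|x_j|<\varrho$, with $\varrho>R$. All test functions in (11) are then uniformly bounded. The gauge transformation preserves the Dirichlet form domain, and the forms below are closed for the same reason as $h$.

Fix the number $n$ of inner electrons. By (12), on this sector

$$H_\Omega=H_{\rm in}+K_{\rm out}$$

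as forms. Here $H_{\rm in}$ acts on $\wedge^n\mathfrak h_{<r}\otimes\mathcal F$ and contains $H_f$ and all terms involving only inner electrons. The term $K_{\rm out}$ contains only outer electron variables and fields supported in $|y|\ge R-\delta$. Define

$$V_n(s)=e^{-isH_{\rm in}}V_ne^{isH_{\rm in}} .$$

**Localization of $V_n(s)$.** Let $\mathcal W$ be a Weyl operator supported in $|y|>r+\delta+|s|$, and let $\mathcal W_\sigma$ be its free evolution. For $|\sigma|\le|s|$, the operator $\mathcal W_\sigma$ preserves the form domain and commutes with every field coupled to an inner electron. Its form commutator with $H_{\rm in}$ therefore equals its form commutator with $H_f$.

It follows that, for $\phi,\phi'\in D(H_{\rm in})$, the function

$$\sigma\mapsto\big\langle e^{-i(s-\sigma)H_{\rm in}}\phi,\ \mathcal W_\sigma\,e^{-i(s-\sigma)H_{\rm in}}\phi'\big\rangle$$

has zero derivative between $0$ and $s$. Thus $e^{isH_{\rm in}}\mathcal We^{-isH_{\rm in}}=\mathcal W_s$. This operator is supported in $|y|>r+\delta$, so it commutes with $V_n$. Hence $V_n(s)$ commutes with $\mathcal W$.

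**The outer electrons.** Let $H_0$ be the sum of $H_{\rm in}$ and the free Dirichlet kinetic energy of the outer electrons. It has the same form domain as $H_\Omega$. For $\varphi\in C_c^\infty(-\delta/2,\delta/2)$ put

$$V^\varphi(s)=\int\varphi(\sigma)\,V_n(s+\sigma)\,d\sigma\otimes1 .$$

This operator has the bounded derivative $-i[H_0,V^\varphi(s)]$. It and its adjoint therefore preserve $D(H_0)$ and, by interpolation, the form domain.

For $|s|\le|T|$, it commutes with all outer electron variables. By the preceding step it also commutes with all fields in $K_{\rm out}$. Its form commutator with $H_\Omega-H_0$ thus vanishes. Consequently

$$\big\langle e^{-isH_\Omega}\phi,\ V^\varphi(s)\,e^{-isH_\Omega}\phi'\big\rangle$$

is constant between $0$ and $T$ for $\phi,\phi'\in D(H_\Omega)$. Letting $\varphi$ tend to a delta function gives

$$e^{-iTH_\Omega}(V_n\otimes1)=(V_n(T)\otimes1)\,e^{-iTH_\Omega}.$$

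The operator $V_n(T)$ does not depend on $\varrho$. As $\varrho\to\infty$, the form domains increase to a core of the original Dirichlet form. The propagators then converge strongly, by monotone convergence of forms [24], and the identity persists.

Finally, extend $V_n(T)$ by the identity on the orthogonal complement of $\wedge^n\mathfrak h_{<r}\otimes\mathcal F$ in $\wedge^n\mathfrak h_{<r+|T|}\otimes\mathcal F$. The direct sum over $n$ defines a unitary $V'\in\mathfrak M(r+|T|)$ that satisfies (13).

## Appendix C. Binding of two distant atoms

Take $N=2$ and nuclei of charge $Z$ at $0$ and $x_B$, with $|x_B|\ge3a$ and $R=|x_B|-a$. Let $I=(Ze^2/4\pi)^2/2$ be the hydrogenic binding energy. The terms $o(1)$ below tend to zero as $a\to\infty$, uniformly in $x_B$.

A trial state made of two truncated $1s$ orbitals and the photon vacuum gives

$$E_0\le-2I+c_\rho e^2+o(1).$$

For a form factor of fixed shape, $c_\rho=O(\delta^{-2}+\delta^{-3})$.

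For the lower bound, completing the square shows that $H_f$ plus the spin terms is at least $-c_\rho e^2$. We drop the electron repulsion and remove $A$ by the diamagnetic inequality. Let $j_A$ and $j_B$ be smooth cutoffs in the balls of radius $a$ about the nuclei, equal to one on the balls of radius $a/2$. The localization formula gives

$$\tfrac12p^2+W\ge-I(j_A^2+j_B^2)-o(1).$$

On $\Omega$, at least one electron has $j_A=j_B=0$. Hence $E_0+\Sigma\ge-I-c_\rho e^2-o(1)$, and

$$\Sigma\ge I-2c_\rho e^2-o(1).$$

The binding condition therefore holds for large $a$, uniformly in the separation, whenever $I>2c_\rho e^2$. This includes hydrogen at small $e$, with $\delta$ of the order of the Bohr radius. It also includes any $e\ne0$ and any $\delta$ when $Z$ is large enough.
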